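\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\MM}{\mathfrak M}
\newcommand{\CG}{\mathcal G_0}
\newcommand{\ep}{\epsilon}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf Solvability and uniqueness for elliptic viscous Hamilton--Jacobi equations with boundary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\medskip

\noindent{\small{\bf Abstract} We consider (E1) $-\Delta u+g(|\nabla u|)=0$ in a bounded $C^2$ domain $\Om\subset\R^N$ with (E2) $u=\mu$ on $\bd$, where $g$ is nondecreasing, locally Lipschitz and $g(0)=0$. We show that the condition $\int_1^\infty g(s)s^{-(2N+1)/N}ds<\infty$ of Nguyen Phuoc and V\'eron is necessary and sufficient for solvability with every bounded signed measure. No smallness of $\mu$ and no sign of the gradient term is needed. Under this condition alone, solutions with positive data are unique when $N=2$. In every dimension they are unique if $g'(s)=O(s^{1/N})$ and, for arbitrary $g$, for all but countably many multiples of a given positive measure. For signed data uniqueness holds if $g$ is convex, but it can fail with $g'(s)=o(s^{1/N})$ and $\mu\in L^1(\bd)$.}

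\section{Introduction}
Let $\Om$ be a bounded $C^2$ domain of $\R^N$, $N\geq2$, and $d(x)={\rm dist}(x,\bd)$. We write $\MM(\bd)$ for the bounded signed Borel measures on $\bd$, and $\CG$ for the locally Lipschitz nondecreasing functions $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. This article is about the problem
\begin{equation}\label{P}
-\Delta u+g(|\nabla u|)=0\quad\text{in }\Om,\qquad u=\mu\quad\text{on }\bd,
\end{equation}
with $g\in\CG$ and $\mu\in\MM(\bd)$, and more generally about
\begin{equation}\label{PH}
-\Delta u+H(x,u,\nabla u)=0\quad\text{in }\Om,\qquad u=\mu\quad\text{on }\bd,
\end{equation}
where $H$ is a Carath\'eodory function such that
\begin{equation}\label{H}
|H(x,t,\xi)|\leq g(|\xi|).
\end{equation}
A solution is a function $u\in L^1(\Om)\cap W^{1,1}_{loc}(\Om)$ for which $f=H(\cdot,u,\nabla u)$ lies in $L^1_d(\Om):=L^1(\Om;d\,dx)$ and
\begin{equation}\label{rep}
u=\PP[\mu]-\GG[f].
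\end{equation}
Here $\PP$ and $\GG$ are the Poisson and Green operators of $\Om$. This is equivalent to the usual formulation with test functions, see \cite{NV}.

Nguyen Phuoc and V\'eron \cite[Theorems 1.1 and 2.2]{NV} proved that if
\begin{equation}\label{S}
\int_1^\infty g(s)s^{-\frac{2N+1}{N}}ds<\infty,
\end{equation}
then \eqref{P} has a maximal solution for each {\it positive} $\mu$, and that the problem is stable under weak convergence of positive data. For $g(s)=s^q$, \eqref{S} means $q<q_c:=\frac{N+1}{N}$. They left uniqueness open, apart from the case of a power and a Dirac mass. The closest later results known to us are the following.\smallskip

- Uniqueness for $g(s)=s^q$, $1<q<q_c$, and for related subcritical equations, is proved by Nguyen in the appendix of Marcus--Nguyen \cite{MN}, by a technique of Porretta.

- For operators with a Hardy potential, Gkikas and Nguyen \cite{GN} obtain uniqueness for positive data when $g(s)/s$ is nondecreasing and $g'(s)\leq Cs^{q-1}$ with $q$ strictly subcritical. They also show that the quotient of $u$ by the solution of the linear problem tends to $1$ nontangentially, $\mu$-almost everywhere.

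- When the gradient term is a source, as it is in \eqref{P} for negative data, existence is known for {\it small} measures: see Bidaut-V\'eron, Hoang, Nguyen and V\'eron \cite{BHNV}, and Gkikas and Paschalis \cite{GP}.\smallskip

Our first result removes the restrictions of sign and size, and shows that \eqref{S} is the exact condition.

\begin{theorem}\label{T1}
Let $g\in\CG$. The following assertions are equivalent.

\noindent(i) $g$ satisfies \eqref{S}.

\noindent(ii) Problem \eqref{PH} has a solution for every $H$ satisfying \eqref{H} and every $\mu\in\MM(\bd)$.

\noindent(iii) Problem \eqref{P} has a solution for some $\mu\in\MM(\bd)$ which has an atom.

\noindent If they hold, $\mu_n\to\mu$ weakly and $u_n$ solves \eqref{PH} with datum $\mu_n$, then a subsequence of $\{u_n\}$ converges in $L^1(\Om)\cap C^1_{loc}(\Om)$ to a solution with datum $\mu$, and the nonlinear terms converge in $L^1_d(\Om)$.
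\end{theorem}

The Marcinkiewicz estimates of \cite{NV} are replaced here by pointwise ones, which hold uniformly up to the boundary.

\begin{theorem}\label{T2}
Assume $g\in\CG$, \eqref{H} and \eqref{S}. Let $u$ solve \eqref{PH} with $\|\mu\|\leq m$, and put $h=1+\PP[|\mu|]$. Then
\begin{equation}\label{bound}
|u|+d|\nabla u|\leq C(\Om,g,m)\,h\quad\text{in }\Om,
\end{equation}
\begin{equation}\label{asym}
|u-\PP[\mu]|+d\,|\nabla(u-\PP[\mu])|=o(h)\quad\text{uniformly as }d(x)\to0.
\end{equation}
\end{theorem}

We turn to uniqueness. Condition \eqref{S} gives no pointwise bound on $g'$, and so none on the drift in the equation for the difference of two solutions. In the plane no such bound is needed.

\begin{theorem}\label{T3}
Let $g\in\CG$ satisfy \eqref{S}. Let $u,v$ solve \eqref{P} with data $\mu\leq\nu$ respectively, where $\nu\geq0$. Then $u\leq v$ in each of the following cases:

\noindent(i) $N=2$;

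\noindent(ii) $g'(s)=O(s^{1/N})$ as $s\to\infty$;

\noindent(iii) $g(s)/s$ is nondecreasing;

\noindent(iv) $\nu$ has finite support.
\end{theorem}

Thus, {\it for $N=2$ and any $g\in\CG$, problem \eqref{P} has exactly one solution for every positive measure if and only if \eqref{S} holds.} This answers the question of \cite{NV} in the plane. Since \eqref{S} forces $g(s)=o(s^{q_c})$, case (ii) contains every $g$ with $sg'(s)\leq Cg(s)$ for large $s$.

For signed measures, let $L(s)$ denote the Lipschitz constant of $g$ on $[0,s]$.

\begin{theorem}\label{T4}
Let $g\in\CG$ satisfy \eqref{S} and let $\mu\in\MM(\bd)$.

\noindent(i) Problem \eqref{P} has a maximal and a minimal solution. For all but countably many $t\in\R$, the solution with datum $\mu+t|\mu|$ is unique.

\noindent(ii) If $\int_1^\infty L(s)s^{-q_c}ds<\infty$, in particular if $g$ is convex or concave, then the solution is unique for every $\mu$ and is nondecreasing in $\mu$.
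\end{theorem}

For example, changing $u$ into $-u$, the source problem $-\Delta u=|\nabla u|^q$, $u=\mu$, has exactly one solution for $1\leq q<q_c$, however large $\mu$ is. Our last result shows that Theorem \ref{T4}(ii) is false under \eqref{S} alone, and that $\nu\geq0$ cannot be dropped from Theorem \ref{T3}(i) or (ii).

\begin{theorem}\label{T5}
Let $N\geq2$ and let $\Om$ be a ball of radius $1$. There exist $g\in\CG$, satisfying \eqref{S} and $g'(s)=o(s^{1/N})$ at infinity, and $\mu\in L^1(\bd)$, such that \eqref{P} has two distinct solutions.
\end{theorem}

One case of the question of \cite{NV} remains undecided: $N\geq3$ and $\mu\geq0$, when none of (ii)--(iv) in Theorem \ref{T3} applies. There we only obtain uniqueness for all but countably many multiples of $\mu$.

Theorems \ref{T1} and \ref{T2} are proved in Section 2, Theorems \ref{T3} and \ref{T4} in Section 3, and Theorem \ref{T5} in Section 4.

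\section{The Dirichlet problem}
The letters $c,C$ stand for positive constants which may vary between occurrences. We fix $\delta^*>0$ such that $d$ is $C^2$ up to the boundary on $\{d\leq\delta^*\}$, and this set is fibred by the normals to $\bd$. By the {\it maximum principle} we mean the following \cite[Theorem 9.6]{GT}: if $w\in W^{2,p}_{loc}(\Om)$, $p>N$, and $\Delta w\geq-b|\nabla w|$ with $b$ locally bounded, then $w$ attains no maximum in $\Om$ unless it is constant. Since $g$ is locally Lipschitz, it applies to the difference of a subsolution and a supersolution of $-\Delta u\pm g(|\nabla u|)=0$.

\subsection{Linear estimates}
For $x\neq y$ in $\overline\Om$ set $\Gamma(x,y)=\min\{d(y),|x-y|\}\,|x-y|^{-N}$. The Poisson and Green kernels satisfy
\begin{equation}\label{ker}
c\frac{d(x)}{|x-z|^{N}}\leq P(x,z)\leq C\frac{d(x)}{|x-z|^{N}},\qquad
\frac{G(x,y)}{d(x)}+|\nabla_xG(x,y)|\leq C\,\Gamma(x,y).
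\end{equation}
The bounds on $P$ and $G$ are classical (see \cite{MV}, \cite[Section 3.3]{NV}), and the one on $\nabla_xG$ follows by interior estimates. The constants do not change when $\Om$ is dilated. We also use $|\nabla h|\leq Nh/d$ for positive harmonic $h$.

For fixed $z\in\bd$ there holds
\begin{equation}\label{lowP}
|\nabla_xP(x,z)|\geq c|x-z|^{-N}\quad\text{for }x\in\Om\text{ close to }z.
\end{equation}
Indeed, as $r\to0$ the functions $r^{N-1}P(z+ry,z)$ are relatively compact in $C^1$, up to the boundary, on every annulus centred at $0$. By \eqref{ker} each limit is, after a rotation, a positive multiple of $y_N|y|^{-N}$, whose gradient never vanishes.

For $x,y\in\Om$ and $z\in\bd$ we have
\begin{equation}\label{3G}
d(x)\Gamma(x,y)\leq2d(y)\Gamma(y,x),\qquad
\frac{\Gamma(x,y)}{|y-z|^N}\leq2^N\,\frac{\Gamma(x,y)+\Gamma(z,y)}{|x-z|^N}.
\end{equation}
The first inequality follows from $d(x)\leq d(y)+|x-y|$. The second holds because $|y-z|$ or $|x-y|$ is at least $|x-z|/2$.

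We call {\it weight} a nonincreasing function $k\geq0$ on $(0,\infty)$ with $\|k\|:=\int_0^{{\rm diam}\,\Om}k\,dt<\infty$, and we write $k_\delta=k\chi_{(0,\delta)}$. The next two statements are in the spirit of the perturbation theory for drifts in \cite{CZ}, \cite{An}.

\begin{lemma}\label{L1}
If $k$ is a weight and $h$ is positive and harmonic in $\Om$, then, with $C=C(\Om)$,
\begin{equation}\label{K1}
\int_\Om\big(\Gamma(x,y)+\Gamma(y,x)\big)k(d(y))\,dy\leq C\|k\|\qquad\forall x\in\overline\Om,
\end{equation}
\begin{equation}\label{K2}
\int_\Om\Gamma(x,y)k(d(y))\frac{h(y)}{d(y)}\,dy\leq C\|k\|\frac{h(x)}{d(x)}\qquad\forall x\in\Om.
\end{equation}
\end{lemma}
\begin{proof}
The layer $A_t=\{t<d\leq2t\}$ satisfies $|A_t\cap B_r(x)|\leq Cr^{N-1}\min\{r,t\}$. Hence, for $\rho\geq0$,
$$\int_{A_t}\frac{\min\{\rho,|x-y|\}}{|x-y|^N}dy\leq C\sum_r\frac{\min\{\rho,r\}\min\{r,t\}}{r},$$
where the sum is over the dyadic $r$ for which $B_r(x)$ meets $A_t$. The sum is at most $Ct$ if $\rho\leq4t$. The same is true if $\rho=d(x)>4t$, since then only $r\geq\rho/2$ occur. So $A_t$ contributes at most $Ctk(t)$ to \eqref{K1}, and we sum over $t=2^{-j}{\rm diam}\,\Om$.

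It suffices to prove \eqref{K2} for $h=P(\cdot,z)$. In that case it follows from \eqref{ker}, \eqref{3G} and \eqref{K1}.
\end{proof}

\begin{proposition}\label{lin}
Let $w=\PP[\lambda]-\GG[f]$ with $\lambda\in\MM(\bd)$ and $f\in L^1_d(\Om)\cap L^\infty_{loc}(\Om)$. Assume $|f|\leq k(d)|\nabla w|$ for some weight $k$. Then
$$|\GG[f]|+d|\nabla\GG[f]|=o(1+\PP[|\lambda|])\quad\text{uniformly as }d\to0.$$
\end{proposition}
\begin{proof}
Put $h=1+\PP[|\lambda|]$ and $F=|f|\chi_{\{d<\delta\}}$. Since $f$ is bounded on $\{d\geq\delta\}$, \eqref{ker} gives $F\leq F_0+\mathcal TF$, where
$$F_0=C_\delta\,k_\delta(d)\frac hd,\qquad \mathcal TF(x)=C(\Om)\,k_\delta(d(x))\int_\Om\Gamma(x,y)F(y)\,dy.$$
Fix $\delta$ small. By \eqref{3G} and \eqref{K1} the positive operator $\mathcal T$ has norm at most $\frac12$ on $L^1_d(\Om)$, and by \eqref{K2} we have $\mathcal TF_0\leq\frac12F_0$. Iterating, $F\leq2F_0$. Now \eqref{K2} yields, for every $\delta'<\delta$,
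$$|\GG[f]|+d|\nabla\GG[f]|\leq CC_\delta\|k_{\delta'}\|h+C_{\delta'}d.$$
Since $h\geq1$ and $\|k_{\delta'}\|\to0$ as $\delta'\to0$, the claim follows.
\end{proof}

\subsection{Pointwise estimates}
In this subsection $g\in\CG$ satisfies \eqref{S}. By monotonicity, \eqref{S} is equivalent to
\begin{equation}\label{Sd}
\sum_{j\geq0}2^{-jq_c}g(2^{j+1})<\infty.
\end{equation}
In particular $g(s)\leq C(1+s^{q_c})$. Let $\hat g(s)=1+\sup_{0<\tau\leq s}g(\tau)/\tau$. Since $\hat g(2^{j+1})\leq\hat g(1)+\sum_{i=0}^j2^{-i}g(2^{i+1})$, we have $\int_1^\infty\hat g(s)s^{-q_c}ds<\infty$. Equivalently,
\begin{equation}\label{kA}
t\mapsto\hat g(At^{-N})\ \text{ is a weight for every }A>0.
\end{equation}

The following supersolution is what removes the smallness of the data. The idea is to subtract from the measure a bounded density with almost the same Poisson integral in the interior, and to restore positivity by adding a constant.

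\begin{proposition}\label{super}
For each $m>0$ there is $K=K(\Om,g,m)$ with the following property. For every $\nu\geq0$ with $\|\nu\|\leq m$ there exists $U\in\bigcap_{p<\infty}W^{2,p}_{loc}(\Om)$ such that
$$-\Delta U\geq g(|\nabla U|),\qquad\PP[\nu]\leq U\leq3\PP[\nu]+K.$$
\end{proposition}
\begin{proof}
Split $\bd$ into finitely many Borel cells of positive area; their size is fixed in Step 3. Let $\nu'$ have constant density and the same mass as $\nu$ on each cell. Then $\PP[\nu']\leq K'$, where $K'$ depends only on $m$ and the cells.

Set $h=1+\PP[\nu+\nu']$ and choose $A=A(\Om,m)$ with $(N+2)h/d\leq Ad^{-N}$. Put
$$k(t)=\hat g(At^{-N})\geq1,\qquad Q=k(d)\frac hd,\qquad\mathcal M\psi=-\Delta\psi-k(d)|\nabla\psi|.$$
The operator $\mathcal M$ is superadditive and positively homogeneous. The differential inequality will follow from $\mathcal MU\geq0$ and $|\nabla U|\leq(N+2)h/d$. By Lemma \ref{L1}, $\psi_\delta=\GG[Q\chi_{\{d<\delta\}}]$ satisfies
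$$\psi_\delta+d|\nabla\psi_\delta|\leq c_1\|k_\delta\|h,\qquad c_1=c_1(\Om).$$
Fix $\delta_0<\delta^*$ so that $c_1\|k_{\delta_0}\|\leq\frac12$ and $(1+\sup_{d<\delta^*}|\Delta d|)\|k_{\delta_0}\|\leq\frac12$.

\step{Step 1: There is a Lipschitz function $\eta\geq0$ with $\mathcal M\eta\geq1$.}
Let $\lambda=k(\delta_0)+1$ and $\eta_0=C(C'-e^{\lambda x_1})$. For large $C,C'$ we have $\eta_0\geq0$ and $-\Delta\eta_0-k(\delta_0)|\nabla\eta_0|\geq1$. Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(t)=\int_t^\infty k_{\delta_0}$. Then $\varphi(d)$ is constant on $\{d\geq\delta_0\}$, while on $\{d<\delta_0\}$
$$\mathcal M\varphi(d)=k(d)-\varphi'(d)\big(\Delta d+k(d)\big)\geq\tfrac12k(d).$$
We take $\eta=\eta_0+2\|\nabla\eta_0\|_\infty\varphi(d)$.

\step{Step 2: A corrector.}
For $B=2Ak(\delta_0)\delta_0^{-N}$, the function $\psi=2\psi_{\delta_0}+B\eta\geq0$ satisfies
$$\mathcal M\psi\geq2Q\chi_{\{d<\delta_0\}}-Q+B\geq Q.$$
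There is $\tau=\tau(\Om,g,m)\in(0,1)$ such that $\tau(\psi+d|\nabla\psi|)\leq h$. Choose $\delta$ with $Nc_1\|k_\delta\|\leq\tau/2$. Then
$$\mathcal M(N\psi_\delta)\geq NQ\chi_{\{d<\delta\}}-\tfrac\tau2Q.$$
Neither $\tau$ nor $\delta$ depends on $\nu$ or on the cells.

\step{Step 3: End of the proof.}
The kernel $\nabla_xP$ is uniformly continuous on $\{d\geq\delta\}\times\bd$. So we may take the cells so small, independently of $\nu$, that $d|\nabla\PP[\nu-\nu']|\leq\tau/2$ on $\{d\geq\delta\}$. Since $|\nabla\PP[\nu-\nu']|\leq Nh/d$ everywhere,
$$\mathcal M\PP[\nu-\nu']\geq-NQ\chi_{\{d<\delta\}}-\tfrac\tau2Q.$$
Therefore $U=K'+\PP[\nu-\nu']+N\psi_\delta+\tau\psi$ satisfies $\mathcal MU\geq0$ and $|\nabla U|\leq(N+2)h/d$. Moreover $\PP[\nu]\leq U\leq K'+\PP[\nu]+2h$, which gives the result with $K=3K'+2$.
\end{proof}

\begin{lemma}\label{int}
Let $w\in W^{1,1}_{loc}(B_1)$ satisfy $\|w\|_{L^1(B_1)}+\|\Delta w\|_{L^1(B_1)}\leq M$ and $|\Delta w|\leq M(1+|\nabla w|^{q_c})$. Then $w\in W^{2,p}_{loc}(B_1)$ for all $p<\infty$, and $|\nabla w(0)|\leq C(N,M)$.
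\end{lemma}
\begin{proof}
The $L^1$ bounds control $\nabla w$ in $L^p_{loc}$ for $q_c<p<\frac N{N-1}$. Such a bound controls $w$ in $W^{2,p/q_c}_{loc}$. By Sobolev's inequality we may then replace $\frac1p$ by any positive number larger than $\frac{q_c}p-\frac1N=\frac1p-\frac1N(1-\frac1p)$. After finitely many steps $p/q_c>N$, and $\nabla w$ is locally bounded.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}.}
Let $f=H(\cdot,u,\nabla u)$, $x\in\Om$ and $r=d(x)/2$.

\step{Step 1: Proof of \eqref{asym}.}
By \eqref{ker} and the symmetry of $G$, we have $P(y,z)\leq C|y-z|^{1-N}$ and $G(y,y')\leq Cd(y')|y-y'|^{1-N}$. Hence
$$\int_{B_r(x)}|u|\leq Cr\big(\|\mu\|+\|f\|_{L^1_d}\big),\qquad r\int_{B_r(x)}|f|\leq\|f\|_{L^1_d}.$$
So Lemma \ref{int} applies to $r^{N-1}u(x+r\,\cdot)$, with $M$ independent of $x$. We get $u\in W^{2,p}_{loc}(\Om)$ for all $p<\infty$ and, for some $A$ depending on $u$,
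\begin{equation}\label{rough}
|\nabla u|\leq Ad^{-N},\qquad|f|\leq\hat g(Ad^{-N})|\nabla u|.
\end{equation}
Now \eqref{kA} and Proposition \ref{lin} give \eqref{asym}.

\step{Step 2: Proof of \eqref{bound}.}
Let $U$ be given by Proposition \ref{super} for $\nu=2|\mu|$. By \eqref{asym}, $\limsup_{d\to0}(\pm u-U)\leq0$. The maximum principle gives $|u|\leq U\leq C(\Om,g,m)h$.

By Harnack's inequality for $h$, the function $w=u(x+r\,\cdot)/h(x)$ is bounded in $B_1$. Since $r^{N-1}h(x)\leq C$, it satisfies $|\Delta w|\leq C(1+|\nabla w|^{q_c})$. Multiplying $\Delta w$ by $w\zeta^2$, where $\zeta$ is a cut-off, and using $q_c<2$, we bound $\nabla w$ in $L^2(B_{1/2})$. Lemma \ref{int} in $B_{1/2}$ gives $|\nabla w(0)|\leq C$. All these constants depend only on $\Om,g,m$.\qed

\subsection{Existence and stability}
\noindent{\it Proof of Theorem \ref{T1}.}

\step{Step 1: Stability under \eqref{S}.}
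Let $f_n=H(\cdot,u_n,\nabla u_n)$ and $h_n=1+\PP[|\mu_n|]$. The masses $\|\mu_n\|$ are bounded. By \eqref{bound}, a subsequence of $\{u_n\}$ converges in $C^1_{loc}(\Om)$, and there is a weight $k$, independent of $n$, with $|u_n|+d|f_n|\leq k(d)h_n$. Since $P(y,z)\leq C\Gamma(z,y)$, \eqref{K1} gives
$$\int_{\{d<\delta\}}(|u_n|+d|f_n|)\,dx\leq C\|k_\delta\|.$$
Hence $u_n$ converges in $L^1(\Om)$ and $f_n$ in $L^1_d(\Om)$, and we pass to the limit in \eqref{rep}.

\step{Step 2: (i) implies (ii).}
By Step 1 we may assume that $\mu$ is the restriction to $\bd$ of a smooth function. The map $u\mapsto\GG[H(\cdot,u,\nabla u)]$ is continuous and compact on $C^1(\overline\Om)$. Suppose $u=\PP[\mu]-t\,\GG[H(\cdot,u,\nabla u)]$ with $0\leq t\leq1$. The maximum principle gives $|u|\leq\|\mu\|_\infty$. For $p>N$, the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities then give
$$\|u\|_{W^{2,p}}\leq C\big(1+\|\nabla u\|_{L^{2p}}^{q_c}\big)\leq C\big(1+\|u\|_{W^{2,p}}^{q_c/2}\big).$$
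Thus $u$ is bounded in $C^1(\overline\Om)$, and the Leray--Schauder theorem provides a solution.

\step{Step 3: End of the proof.}
Clearly (ii) implies (iii). Assume (iii), with $\mu=\alpha\delta_z+\mu'$, $\alpha\neq0$ and $\mu'(\{z\})=0$. The finite measure $\lambda=|\mu'|+d\,g(|\nabla u|)dx$ on $\overline\Om$ does not charge $z$. Let $B^r=B_r(z-2r{\bf n})$, where ${\bf n}$ is the outward normal at $z$. For small $r$ we have $r<d<3r$ on $B^r$. By \eqref{ker} and \eqref{3G},
$$\int_{B^r}|\nabla(u-\alpha P(\cdot,z))|\,dx\leq C\int_{\overline\Om}\Big(\frac1r\int_{B^r}|x-y|^{1-N}dx\Big)d\lambda(y).$$
The inner expression is bounded, and tends to $0$ with $r$ if $y\neq z$. So the right-hand side tends to $0$. By \eqref{lowP}, $|\nabla u|\geq cr^{-N}$ on at least half of $B^r$ when $r$ is small. The balls with $r=4^{-j}$ are disjoint, hence $\sum_j4^{-j(N+1)}g(c4^{jN})<\infty$. This is equivalent to \eqref{S}.\qed

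\medskip\noindent{\it Remark.} The constant in \eqref{bound} does not depend on $H$. So Step 1 also applies when $u_n$ solves \eqref{P} with a nonlinearity $g_n\in\CG$, where $g_n\leq g$ and $g_n\to g$ locally uniformly.

\section{Uniqueness}
In this section $g\in\CG$ satisfies \eqref{S}. By \eqref{rough} and Schauder estimates, solutions of \eqref{P} belong to $C^2(\Om)$.

\subsection{Signed measures}
\noindent{\it Proof of Theorem \ref{T4}.}
(i) Let $u_t$ be any solution with datum $\mu+t|\mu|$. If $t<t'$, \eqref{asym} gives
$$u_t-u_{t'}\leq-(t'-t)\PP[|\mu|]+o(1+\PP[|\mu|])\quad\text{as }d\to0.$$
Hence $u_t\leq u_{t'}$ by the maximum principle. By stability, $\overline u_t=\lim_{t'\downarrow t}u_{t'}$ and $\underline u_t=\lim_{t'\uparrow t}u_{t'}$ are solutions with datum $\mu+t|\mu|$, and they are the maximal and minimal ones. For fixed $x$ the intervals $(\underline u_t(x),\overline u_t(x))$ are pairwise disjoint, so only countably many are nonempty. We conclude by letting $x$ run over a countable dense set.

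(ii) Let $u,v$ have data $\mu\leq\nu$, and let $w=u-v$. By \eqref{rough}, $|\Delta w|\leq L(Ad^{-N})|\nabla w|$ for some $A$. The hypothesis says that $t\mapsto L(At^{-N})$ is a weight. Proposition \ref{lin} gives $w\leq-\PP[\nu-\mu]+o(1+\PP[\nu-\mu])$, and so $w\leq0$. Finally, $L(s)\leq g(2s)/s$ if $g$ is convex, and $L$ is bounded if $g$ is concave.\qed

\subsection{Positive measures}
We shall touch $u-v$ from above by a concave function of $v$. Changes of unknown are a classical device in comparison proofs, see \cite{BM}. The point here is that $|\nabla u|\geq|\nabla v|$ at a contact point, so that the monotonicity of $g$ replaces a bound on $g'$.

The amount of concavity is given by
$$\theta(t)=\sup_{s>0}\frac{1+g(s)/s}{s/t+t^{1/(N-1)}},\qquad t\geq1.$$

\begin{lemma}\label{theta}
The function $\theta$ is continuous, $t\theta(t)\geq1$, and $\theta(t')\leq2\theta(t)$ if $\frac12\leq t'/t\leq2$. Moreover $\int_1^\infty\theta(t)\,dt/t<\infty$, and $\theta(t)\to0$ as $t\to\infty$.
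\end{lemma}
\begin{proof}
Since $g(s)\leq C(s+s^{q_c})$, $\theta$ is finite. Letting $s\to0$ gives $t\theta(t)\geq1$. The inequality $\theta(t')\leq\max\{t/t',t'/t\}\theta(t)$ gives continuity and doubling. Next,
$$\theta(t)\leq Ct^{-\frac1{N-1}}+\sum_{j\geq0}\big(1+2^{-j}g(2^{j+1})\big)\min\{2^{-j}t,\,t^{-\frac1{N-1}}\}.$$
The integral of the minimum against $dt/t$ is at most $C2^{-j/N}$, so \eqref{Sd} gives integrability. Together with doubling, this forces $\theta\to0$.
\end{proof}

In the plane we also need a form of the Bers--Vekua similarity principle \cite{Ve} which is uniform up to the boundary.

\begin{lemma}\label{sim}
Let $N=2$ and let $v$ solve \eqref{P} with datum $\nu\geq0$. There exist an open set $O\subset\Om$, a holomorphic function $\zeta$ on $O$ and $C_1\geq1$ such that $v$ is bounded on $\Om\setminus O$ and
$$C_1^{-1}|\nabla v|\leq|\zeta'|\leq C_1|\nabla v|\quad\text{in }O.$$
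\end{lemma}
\begin{proof}
By Fatou's theorem, each component of $\bd$ contains a point such that $\PP[\nu]$ is bounded on the normal segment of length $\delta^*$ issued from it. Let $O$ be $\{x\in\Om:d<\delta^*\}$ with one such segment removed for each component. The components of $O$ are simply connected, and $v$ is bounded outside $O$ by \eqref{bound}.

Put $\omega=v_{x_1}-iv_{x_2}$. Set $\alpha=\Delta v/\omega$ where $\omega\neq0$, and $\alpha=0$ elsewhere. Then $2\bar\partial\omega=\Delta v=\alpha\omega$, and $|\alpha|\leq k(d)$ for a weight $k$, by \eqref{rough}. Regard $\alpha$ as a vector field and define
$$\varrho(x)=\int_\Om\nabla_yG(x,y)\cdot\alpha(y)\,dy.$$
By \eqref{ker} and \eqref{K1}, $\varrho$ is bounded in $\Om$. It solves $\Delta\varrho={\rm div}\,\alpha$, so $\varrho\in W^{1,p}_{loc}$ for all $p<\infty$. The field $\alpha-\nabla\varrho$ is divergence free, hence equal in $O$ to $(-\vartheta_{x_2},\vartheta_{x_1})$ for a real function $\vartheta$. This means $2\bar\partial(\varrho+i\vartheta)=\alpha$. Therefore $\omega e^{-\varrho-i\vartheta}$ is holomorphic in $O$, and we take for $\zeta$ a primitive.
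\end{proof}

\noindent{\it Proof of Theorem \ref{T3}.}
Add $1$ to both $u$ and $v$, and put $w=u-v$ and $h=1+\PP[\nu]$. Since $\mu^+\leq\nu$, \eqref{asym} gives $v=(1+o(1))h$ and $u\leq(1+o(1))h$ as $d\to0$. Thus $v\geq1$ by the maximum principle, and
\begin{equation}\label{cpt}
\{w\geq\ep v\}\ \text{ is a compact subset of $\Om$ for every }\ep>0.
\end{equation}
In case (iii), $(1+\ep)v$ is a supersolution. Then \eqref{cpt} gives $w\leq\ep v$ for all $\ep$, and we are done. In the other cases we assume that $w$ is positive somewhere and derive a contradiction.

\step{Step 1: The contact point.}
Let $\Lambda\geq32$ be a constant to be chosen. Define $\Phi$ on $[1,\infty)$ by
$$\Phi(1)=1,\qquad\Phi'(t)=1+\Lambda\int_t^\infty\theta(\tau)\frac{d\tau}\tau.$$
Since $\Phi(t)\geq t$, \eqref{cpt} shows that for small $\ep$ the function $w-\ep\Phi(v)$ attains a positive maximum $M_\ep$ at some $x_\ep\in\Om$. Moreover $w(x_\ep)\to\sup w$ as $\ep\to0$. Put
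$$T=v(x_\ep),\qquad R=T^{-\frac1{N-1}},\qquad a=\Lambda\theta(T).$$
We claim that $T\to\infty$ as $\ep\to0$. Otherwise, by \eqref{cpt}, a sequence of points $x_\ep$ converges in $\Om$ to a maximum point of $w$. Then $w$ is a positive constant, and \eqref{cpt} forces $h\to\infty$ on the whole boundary, which is impossible for a harmonic function. Hence $R\to0$ and $a\to0$, while $aT\geq1$.

From now on $c,C$ do not depend on $\Lambda$ or $\ep$, and $\ep$ is taken small after $\Lambda$ is fixed.

\step{Step 2: Localization.}
Let $\Psi(t)=\Phi(t)+\frac a{16T}(t-T)^2$. By Lemma \ref{theta},
$$\tfrac12\leq\Psi'(t)\leq2,\qquad\Psi''(t)\leq-\frac a{8T}\qquad\text{for }|t-T|\leq\tfrac T2.$$
Define
$$Z=\frac1{aT}\Big(\frac{w-M_\ep}\ep-\Psi(v)\Big),\qquad D=\{Z>-\tfrac1{64}\}.$$
Then $Z(x_\ep)=0$ and $Z\leq-\frac1{16}(v/T-1)^2$. On $D$ we thus have $|v-T|\leq T/2$ and $w\geq\ep v/2$. By \eqref{cpt}, $\overline D$ is compact in $\Om$, and $Z=-\frac1{64}$ on $\partial D$. On $D$ we also have $T/2\leq v\leq Ch\leq Cd^{1-N}$, while $\int_Dh\leq C|D|^{1/N}$ by \eqref{ker}. Therefore
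\begin{equation}\label{D}
d\leq C_0R\ \text{ on }D,\qquad|D|\leq CR^N.
\end{equation}

Write $s=|\nabla v|$ and $E=\ep^{-1}\big(g(|\nabla u|)-g(s)\big)$. We have
$$\nabla u=(1+\ep\Psi'(v))\nabla v+\ep aT\nabla Z.$$
As $g$ is nondecreasing, it follows that in $D$
\begin{equation}\label{E}
E\geq-L(s)\,aT|\nabla Z|,\qquad\text{and}\qquad E\geq0\ \text{ where }s\geq2aT|\nabla Z|.
\end{equation}
The equations for $u$ and $v$ give, in $D$,
\begin{equation}\label{Z1}
aT\Delta Z=E-\Psi'(v)g(s)-\Psi''(v)s^2\geq E-2g(s)+\frac{as^2}{8T}.
\end{equation}
By the definition of $\theta$, $g(s)\leq\frac a\Lambda\big(\frac{s^2}T+\frac sR\big)$. Since $\Lambda\geq32$,
\begin{equation}\label{Z2}
\Delta Z\geq\frac E{aT}+\frac{s^2}{16T^2}-\frac{2s}{\Lambda TR}\geq\frac E{aT}-\frac{16}{\Lambda^2R^2}.
\end{equation}

\step{Step 3: Case (iv).}
At $x_\ep$ we have $\nabla Z=0$ and $\Delta Z\leq0$. By \eqref{E} and \eqref{Z2}, $s\leq32T/(\Lambda R)=32\Lambda^{-1}R^{-N}$ there. Let $\rho$ be the distance from $x_\ep$ to the support of $\nu$. Since $T\to\infty$, at $x_\ep$ we have $cT\leq h\leq2\PP[\nu]\leq Cd\rho^{-N}$, and in particular $\rho\leq CR$. Then \eqref{asym} and \eqref{lowP} give $s\geq c\rho^{-N}\geq cR^{-N}$. This is a contradiction if $\Lambda$ is large.

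\step{Step 4: Case (ii).}
Now $L(s)\leq C(1+s^{1/N})$. By \eqref{D}, the function $Z+d^2/(128C_0^2R^2)$ is positive at $x_\ep$ and negative on $\partial D$. At a maximum point in $D$ we have $|\nabla Z|\leq C/R$ and $\Delta Z\leq-c/R^2$. If $E<0$ at this point, then \eqref{E} gives $s\leq CaR^{-N}$, and so
$$\frac E{aT}\geq-\frac{C(R+a^{1/N})}{R^2}.$$
Whatever the sign of $E$, \eqref{Z2} yields $c\leq C(R+a^{1/N})+16\Lambda^{-2}$. This is false if $\Lambda$ is large and $\ep$ is small.

\step{Step 5: Case (i).}
Here $TR=1$. We run the Alexandrov--Bakelman--Pucci argument \cite[Section 9.1]{GT} in the coordinate given by Lemma \ref{sim}. For small $\ep$ we have $\overline D\subset O$. Set
$$\xi=\frac{\zeta-\zeta(x_\ep)}T,\qquad\sigma=\frac1{128C_1^2},\qquad\tilde Z=Z+\frac{d^{3/2}}{aT}.$$
Then $4\sigma|\xi'|^2\leq s^2/(32T^2)$. By \eqref{D} and $aT\geq1$, we may assume that $\tilde Z\leq Z+\sigma$ and $\Delta(d^{3/2})\geq cR^{-1/2}$ on $\overline D$.

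Let $p\in\mathbb C$ with $|p|<1$. The function $\tilde Z-\sigma|\xi-p|^2$ is larger than $-\sigma$ at $x_\ep$ and at most $-\sigma$ on $\partial D$. So it has a maximum point $x_p\in D$, where $|\xi-p|\leq2$. For small $\ep$ we have at $x_p$
\begin{equation}\label{xp}
aT|\nabla Z|\leq\tfrac32d^{1/2}+4\sigma C_1as\leq\frac{1+s}4,\qquad\Delta\tilde Z\leq4\sigma|\xi'|^2\leq\frac{s^2}{32T^2}.
\end{equation}
If $s\leq1$ at $x_p$, then \eqref{E}, \eqref{Z1} and \eqref{xp} give $cR^{-1/2}\leq L(1)+2g(1)$, which is false for small $\ep$. Hence $s>1$ at $x_p$. Then $E\geq0$ by \eqref{E} and \eqref{xp}, and \eqref{Z2} gives
\begin{equation}\label{tr}
4\sigma|\xi'|^2-\Delta\tilde Z\leq\frac{2s}\Lambda\quad\text{at }x_p.
\end{equation}

On the open set $D\cap\{s>1\}$, $\xi$ is a local conformal coordinate. Define there the $C^1$ map $\Pi=\xi-\frac1{2\sigma}\nabla_\xi\tilde Z$. Maximality at $x_p$ implies that $\Pi(x_p)=p$ and that the symmetric matrix $D_\xi\Pi=I-\frac1{2\sigma}D^2_\xi\tilde Z$ is nonnegative at $x_p$. Since $\Delta_\xi=|\xi'|^{-2}\Delta$, \eqref{tr} bounds its trace by $s/(\sigma\Lambda|\xi'|^2)$. Consequently
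$$|\det D_x\Pi(x_p)|\leq|\xi'|^2\Big(\frac s{2\sigma\Lambda|\xi'|^2}\Big)^2\leq\frac{CT^2}{\Lambda^2}.$$
Thus the unit disc is covered by the image under $\Pi$ of the part of $D\cap\{s>1\}$ where $|\det D_x\Pi|\leq CT^2\Lambda^{-2}$. The area formula and \eqref{D} give
$$\pi\leq CT^2\Lambda^{-2}|D|\leq C\Lambda^{-2},$$
a contradiction if $\Lambda$ is large.\qed

\medskip\noindent{\it Remark.} Step 5 needs test functions whose gradients are comparable to $|\nabla v|$. We have no substitute for Lemma \ref{sim} when $N\geq3$.

\section{Non-uniqueness}
In this section $\Om=B_1({\bf e}_N)$, so that $0\in\bd$ and $\Om\subset\R^N_+$. For $R\geq0$ let
$$P_R(y)=c_N\Big(y_N-\frac R2|y|^2\Big)|y|^{-N},\qquad c_N=\frac2{|S^{N-1}|}.$$
This function is harmonic in $\R^N\setminus\{0\}$. For $R>0$ it is the Poisson kernel of $\Om_R=R^{-1}\Om$ with pole $0$.

We build $g$ by adding short steep ramps, and $\mu$ by adding oscillations at smaller and smaller scales near $0$. Each stage amplifies the effect of a Dirac mass at $0$. In the limit, a vanishing mass has a nonzero effect.

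\subsection{A harmonic profile}
Put $n=16N$.

\begin{lemma}\label{prof}
There exist a function $\phi$, harmonic near $\overline{\R^N_+}$, and a point $y_*\in\R^N_+$ such that

\noindent(a) $|\phi|+|\nabla\phi|\leq C(1+|y|)^{-N}$ in $\overline{\R^N_+}$;

\noindent(b) $|\nabla\phi(y)|=1+O(|y-y_*|^n)$ as $y\to y_*$;

\noindent(c) the compact set $\{y\in\overline{\R^N_+}:|\nabla\phi|\geq1\}$ does not contain $0$, and $\nabla\phi\cdot\nabla P_0<0$ on it.
\end{lemma}
\begin{proof}
The function
$$\phi_0(y)=\int_{\R^{N-1}}|\eta|e^{-(y_N+1)|\eta|}\cos(\eta\cdot y')\,d\eta$$
is a multiple of $\partial_NP_0(y+{\bf e}_N)$, so it satisfies (a). The gradient of the integrand has length $|\eta|^2e^{-(y_N+1)|\eta|}$, and its direction is independent of $\eta$ only if $y'=0$. Hence $|\nabla\phi_0|$ attains its maximum over $\overline{\R^N_+}$ only at $0$, where $\nabla\phi_0$ is a negative multiple of ${\bf e}_N$.

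For $b_N<0$ let $\psi_b=\partial_NP_0(\cdot-b)$. We claim that the Taylor polynomials of order $n$ of the $\psi_b$ at ${\bf e}_N$ span the harmonic polynomials of degree at most $n$. Suppose that $Q$ is a polynomial with $Q(D)\psi_b({\bf e}_N)=0$ for all $b$, and let $\mathcal E$ be the fundamental solution of $\Delta$. By analyticity, $Q(D)\partial_N^2\mathcal E$ is supported at $0$. Applying $\Delta$, we see that $|X|^2$ divides $Q(X)X_N^2$, hence divides $Q$. So $Q(D)$ annihilates all harmonic functions, which proves the claim.

Let $\rho>0$ be small. The terms of degrees $2,\dots,n$ in the expansion of $\phi_0(\rho\,\cdot)$ at ${\bf e}_N$ form a harmonic polynomial with coefficients $O(\rho^2)$. It is the Taylor polynomial of order $n$ of a combination $\psi^\rho$ of a fixed finite family of the $\psi_b$, with coefficients $O(\rho^2)$. The function $\phi^\rho=\phi_0-\psi^\rho(\cdot/\rho)$ satisfies (a), and
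$$\nabla\phi^\rho=\nabla\phi_0+O(\rho)\ \text{ uniformly},\qquad\nabla\phi^\rho(y)=\nabla\phi_0(\rho{\bf e}_N)+O(|y-\rho{\bf e}_N|^n).$$
So the set $\{|\nabla\phi^\rho|\geq|\nabla\phi_0(\rho{\bf e}_N)|\}$ shrinks to $0$ as $\rho\to0$. Since $\nabla P_0({\bf e}_1)=c_N{\bf e}_N$, we may take $\phi=\phi^\rho(\cdot-{\bf e}_1)/|\nabla\phi_0(\rho{\bf e}_N)|$ and $y_*={\bf e}_1+\rho{\bf e}_N$, with $\rho$ small.
\end{proof}

\subsection{Construction of two solutions}
If $g\in\CG$ is globally Lipschitz, we denote by $S[g,\mu]$ the solution of \eqref{P}. It is unique and nondecreasing in $\mu$, by Theorem \ref{T4}(ii).

\begin{lemma}\label{amp}
There are $c_0,\beta_0,\kappa_0,C>0$, depending only on $N$, with the following property. Let $g\in\CG$ be bounded and globally Lipschitz, and let
$$\mu\in C^\infty(\bd),\quad m>0,\quad0<\beta\leq\beta_0,\quad0<\kappa\leq\kappa_0,\quad0<\ep\leq m\kappa^{N+2}.$$
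Set
$$\gamma(s)=\beta\min\{(s-1+\kappa)_+,2\kappa\},\qquad g^R(s)=g(s)+mR^{-N-1}\gamma(R^Ns/m).$$
Then there exist $\ep'\geq(1+c_0\beta\kappa^{1/16})\ep$, a sequence $R\to0$ and $\mu^R\in C^\infty(\bd)$ with $\|\mu^R-\mu\|_{L^1}\leq Cm$, such that locally uniformly in $\Om$
$$S[g^R,\mu^R]\to S[g,\mu],\qquad S[g^R,\mu^R+\ep\delta_0]\to S[g,\mu+\ep'\delta_0].$$
\end{lemma}
\begin{proof}
The constants $c,C$ depend only on $N$, and $R$ is small depending on all the data. Fix $\ell\geq1$ with $|\nabla\phi|\leq\frac12$ outside $B_\ell$. Let $\GG_R$ and $d_R$ be the Green operator and the distance to the boundary in $\Om_R$, and put $\lambda=\ep/m\leq\kappa^{N+2}$. The {\it rescaling} of a function $v$ on $\Om$ is $V(y)=m^{-1}R^{N-1}v(Ry)$.

\step{Step 1: Construction.}
We look for $v,u$ whose rescalings satisfy
\begin{align*}
V&=\phi+tP_R(\cdot+{\bf e}_N)-\GG_R[F_V]+Y_v,\qquad t=\int_{\Om_R}d_RF_V\,dy,\\
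U&=\phi+tP_R(\cdot+{\bf e}_N)-\GG_R[F_U]+Y_u+\lambda P_R.
\end{align*}
Here $F_V=\gamma(|\nabla V|)\chi_{B_\ell}$, and $Y_v$ is the rescaling of $\PP[\mu]-\GG[g(|\nabla v|)]$. The functions $F_U$ and $Y_u$ are defined likewise. The nonlinearities are bounded, so Schauder's fixed point theorem gives first $V\in C^1(\overline\Om_R)$, and then $U$ with $U-\lambda P_R\in C^1(\overline\Om_R)$.

We have $0\leq F_U,F_V\leq2\beta\kappa$, $0\leq t\leq C\beta\kappa$ and $|\nabla Y_u|+|\nabla Y_v|=O(R^N)$. Also $\lambda|\nabla P_R|\leq C\kappa^2$ for $|y|\geq\kappa$. By \eqref{ker}, if $\beta_0$ and $\kappa_0\leq\frac14$ are small,
\begin{equation}\label{close}
|\nabla V-\nabla\phi|\leq\frac\kappa2,\qquad|\nabla U-\nabla\phi|\leq\frac\kappa2\qquad\text{in }\Om_R\setminus B_\kappa.
\end{equation}
In particular $\gamma(|\nabla U|)=\gamma(|\nabla V|)=0$ outside $B_\ell$, and the cut-off is inactive. Hence $v=S[g^R,\mu^R]$ and $u=S[g^R,\mu^R+\ep\delta_0]$, where
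$$\mu^R(x)=\mu(x)+mR^{1-N}\phi(x/R)+mt\,P_1(x+R{\bf e}_N).$$
On $\bd$ we have $x_N=|x|^2/2$. With (a), this gives $|\mu^R-\mu|\leq CmR(R+|x|)^{-N}$, so $\|\mu^R-\mu\|_{L^1}\leq Cm$.

\step{Step 2: The gain of mass.}
Let
$$W=U-V-\lambda P_R=\GG_R[F_V-F_U]+Y_u-Y_v,\qquad X=\sup_{\Om_R\cap B_\ell}|y|^N|\nabla W|<\infty.$$
Then $|F_V-F_U|\leq\beta(C\lambda+X)|y|^{-N}$. By \eqref{ker} and \eqref{3G} with $z=0$, $X\leq C\beta(\lambda+X)+O(R^N)$. So, for small $\beta_0$ and $R$,
\begin{equation}\label{X}
X\leq C\beta\lambda,\qquad|F_V-F_U|\leq C\beta\lambda|y|^{-N}.
\end{equation}
Let $\Sigma=\{y\in\Om_R:|\nabla\phi|\geq1-2\kappa\}$. By (c) and compactness, for small $\kappa_0$ we have $\kappa<c\leq|y|\leq\ell$ and $\nabla\phi\cdot\nabla P_0\leq-c$ on $\Sigma$. After decreasing $\beta_0$ and $\kappa_0$, \eqref{close} and \eqref{X} give
$$|\nabla U|^2-|\nabla V|^2=(\nabla U+\nabla V)\cdot(\lambda\nabla P_R+\nabla W)\leq-c\lambda\quad\text{on }\Sigma.$$
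Thus $|\nabla U|\leq|\nabla V|-c\lambda$ and $F_V\geq F_U$ on $\Sigma$. Outside $\Sigma\cup B_\kappa$, both $F_U$ and $F_V$ vanish by \eqref{close}.

By (b), $\big||\nabla\phi|-1\big|\leq\kappa/2$ on a ball of centre $y_*$ and radius $c\kappa^{1/n}$, on which $d_R\geq c$. There $|\nabla U|$ and $|\nabla V|$ lie in $[1-\kappa,1+\kappa]$, where $\gamma$ has slope $\beta$. So $F_V-F_U\geq c\beta\lambda$ on this ball. Using \eqref{X} in $B_\kappa$, we obtain for small $\kappa_0$
\begin{equation}\label{gain}
\int_{\Om_R}d_R(F_V-F_U)\,dy\geq c\beta\lambda\kappa^{N/n}-C\beta\lambda\kappa\geq c_0\beta\kappa^{1/16}\lambda.
\end{equation}

\step{Step 3: The limit $R\to0$.}
In the original variables,
$$u=\PP[\mu+\ep\delta_0]-\GG[g(|\nabla u|)]+mR^{1-N}\phi(\cdot/R)+mt\,P_1(\cdot+R{\bf e}_N)-\GG[f_u],$$
where $f_u\geq0$ is supported in $\overline B_{\ell R}$ and $\int_\Om d\,f_u=m\int_{\Om_R}d_RF_U$. Recall that $G(x,y)/d(y)\to P(x,0)$ as $y\to0$. Along a subsequence, the sum of the last three terms therefore converges in $C^1_{loc}(\Om)$ to $(\ep'-\ep)P(\cdot,0)$, with
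$$\ep'-\ep=m\lim\int_{\Om_R}d_R(F_V-F_U)\,dy\geq c_0\beta\kappa^{1/16}\ep$$
by \eqref{gain}. Since $g$ is bounded, the functions $\GG[g(|\nabla u|)]$ are relatively compact in $C^1(\overline\Om)$. Hence $u\to S[g,\mu+\ep'\delta_0]$. For $v$ the corresponding sum tends to $0$ by the choice of $t$, so $v\to S[g,\mu]$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T5}.}
Let $m_j=j^{-5/4}$, $\beta_j=j^{-3/4}$ and $\kappa_j=j^{-2}$. Fix $j_0$ with $\beta_{j_0}\leq\beta_0$ and $\kappa_{j_0}\leq\kappa_0$. For $j>j_0$ define
$$\ep_j=\frac{\ep_{j-1}}{1+c_0\beta_j\kappa_j^{1/16}}=\frac{\ep_{j-1}}{1+c_0j^{-7/8}}.$$
This sequence decays faster than any power of $j$. So we may choose $\ep_{j_0}>0$ such that $\ep_j\leq m_j\kappa_j^{N+2}$ for all $j\geq j_0$.

Starting from $g_{j_0}=0$ and $\mu_{j_0}=0$, we construct $g_j$ and $\mu_j$ such that
$$\omega_j:=S[g_j,\mu_j+\ep_j\delta_0]({\bf e}_N)-S[g_j,\mu_j]({\bf e}_N)>\tfrac12\omega_{j_0}>0.$$
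Apply Lemma \ref{amp} to $g_{j-1},\mu_{j-1},m_j,\beta_j,\kappa_j,\ep_j$, and take $g_j=g^R$ and $\mu_j=\mu^R$. Since $\ep'\geq\ep_{j-1}$ and $S$ is nondecreasing, the limit of $\omega_j$ as $R\to0$ is at least $\omega_{j-1}$. So the inequality holds for small $R$. We also require that $s_j=m_jR^{-N}$ be at least $4s_{j-1}$, with $s_{j_0}=1$.

The function $g_j-g_{j-1}$ is nondecreasing, vanishes on $[0,s_j/2]$ and is constant on $[2s_j,\infty)$. Its slope is at most
$$\beta_jm_j^{-1/N}s_j^{1/N}\leq j^{-1/8}s_j^{1/N},$$
and its height is at most $2j^{-2}s_j^{q_c}$. Hence $g=\lim g_j$ belongs to $\CG$ and $g'(s)=o(s^{1/N})$. The integral in \eqref{S} is at most $C\sum j^{-2}$.

Since $\sum m_j<\infty$, the sequence $\mu_j$ converges in $L^1(\bd)$ to some $\mu$, and $\mu_j+\ep_j\delta_0\to\mu$ as measures. By the remark closing Section 2, subsequences of $S[g_j,\mu_j]$ and $S[g_j,\mu_j+\ep_j\delta_0]$ converge locally uniformly to solutions of \eqref{P}. Their values at ${\bf e}_N$ differ by at least $\omega_{j_0}/2$.\qed

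\end{document}
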